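# Fluctuation-driven first order ferromagnetism in a two-dimensional Fermi gas: an exact limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum fluctuations have long been predicted to make the ferromagnetic transition of a two-dimensional Fermi gas discontinuous. We prove this for a spin-rotation invariant gas with a singlet interaction of range $R$, held on a sphere, in the limit of high density followed by large radius. Firstly, we determine the energy and total spin of the many-body ground state through the transition, with no ansatz for that state. Secondly, we show that the transition is first order for every admissible interaction profile and precedes the Stoner point $g=1$. For a sharp momentum cutoff it occurs at $g=1-3/(8k_FR)$, where the polarization jumps from zero to $4/(3k_FR)$. We also solve the problem with an imposed population imbalance.

## I. Introduction

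In two dimensions Stoner's theory [1] leaves the nature of the ferromagnetic transition undecided. The density of states is constant, so at the critical coupling all polarizations have the same mean-field energy, and fluctuations must choose between them. Soft particle-hole modes generate a nonanalytic term that favors a first order transition [2]. Conduit [3] applied this idea to the two-dimensional atomic gas and predicted a discontinuous transition below the Stoner coupling. That calculation stops at second order in a coupling of order one, so its error is unknown.

Later work has not settled the matter. Ladder resummation for a zero-range interaction finds no transition [4], while quantum Monte Carlo studies suggest polarization at strong repulsion [5,6]. For a spin-independent interaction, recent diagrammatic Monte Carlo calculations find a transition only when the momentum transfer is cut off, and do not probe intermediate polarizations [7]. The closest analytical work is by Maslov and Chubukov [8]. They derived the $|m|^3$ term diagrammatically and argued, within Eliashberg theory, that for a long interaction range a first order transition preempts spiral order.

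On the rigorous side, the random phase approximation (RPA) has been justified at high density in three [9,10] and two [11] dimensions. Those proofs concern spinless fermions with a positive definite interaction, and do not reach a magnetic instability. To our knowledge, a fluctuation-driven first order ferromagnetic transition has not been proved for any Fermi gas.

Here we supply such a proof, keeping the charge channel and all three spin channels of Ref. [3] and giving the interaction a finite range. We minimize over all many-body states, so spirals, domains and paired states are among the competitors. The geometry is a spherical shell, for which the Stoner instability has been studied in mean-field theory [12]. We first state the exact energy, then extract the phase behavior, and finally give the proof. The results concern zero temperature and closed-shell particle numbers, with the density sent to infinity before the system size. They make no claim about a contact interaction.

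## II. Collective mode formalism

We take a sphere of unit radius, normalize its area measure to one, and set the one-body energy to $-\nabla^2$. Shell $l$ has energy $l(l+1)$ and holds $2l+1$ atoms of each spin. With $N=2n^2$ atoms the Fermi momentum is $k_F=n$, and $E_F=n^2$. The Hamiltonian is

$$
H=T+\sum_{i<k}J(\mathbf r_i\cdot\mathbf r_k)\,\frac{1-\boldsymbol\sigma_i\cdot\boldsymbol\sigma_k}{4},\qquad J=2g\sum_{\lambda=0}^{\Lambda}(2\lambda+1)u_\lambda P_\lambda , \tag{1}
$$

where $T$ is the kinetic energy and $P_\lambda$ is a Legendre polynomial. We assume $u_0=1$ and $0\le u_\lambda<1$ for $\lambda\ge1$, and define the range $R=1/\Lambda$. Like a contact interaction, this one acts only on singlets. Purely repulsive kernels $J\ge0$ are included, for instance the normalized square of a partial sum $\sum_\lambda(2\lambda+1)P_\lambda$.

Let $Y_{\lambda\nu}$ be real orthonormal harmonics, and put $\rho_{\lambda\nu}=\sum_iY_{\lambda\nu}(\mathbf r_i)$ and $\boldsymbol\sigma_{\lambda\nu}=\sum_iY_{\lambda\nu}(\mathbf r_i)\boldsymbol\sigma_i$. The addition theorem gives

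$$
H-E_{\rm ref}=T-T_0-g\,S(S+1)+V,\qquad V=\frac g4\sum_{\lambda\ge1,\nu}u_\lambda\left(\rho_{\lambda\nu}^2-\boldsymbol\sigma_{\lambda\nu}^2\right). \tag{2}
$$

Here $S$ is the total spin, $T_0=n^4-n^2$, and

$$
E_{\rm ref}=T_0+\frac g4N(N+2)+\frac{gN}2\sum_{\lambda\ge1}(2\lambda+1)u_\lambda .
$$

Filling shells shows that $k$ atoms of one spin have kinetic energy at least $k(k-1)/2$, with equality for closed shells. Thus $X\equiv T-T_0-M^2\ge0$ in the sector $S_z=M$, and on states with $S=S_z=M$,

$$
H-E_{\rm ref}=X+V+(1-g)M^2-gM . \tag{3}
$$

The Stoner point is therefore $g=1$. We approach it by setting $g=1-t/n$ with $t>0$.

To describe the fluctuations, write $P_\lambda(\cos\varphi)=\sum_\mu c_{\lambda\mu}e^{i\mu\varphi}$. The weights $c_{\lambda\mu}$ are even in $\mu$ and sum to one. They are positive for $\mu=-\lambda,-\lambda+2,\dots,\lambda$ and vanish otherwise. For integer $j\ge0$ define

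$$
\Pi_\lambda(y,j)=\sum_\mu c_{\lambda\mu}\frac{\mu+2j}{\mu+2j+iy},\qquad w_\lambda(u,j)=\int_{-\infty}^\infty\frac{dy}{2\pi}\ln\left|1-u\Pi_\lambda(y,j)\right|, \tag{4}
$$

$$
\Omega(j)=\sum_{\lambda=1}^\Lambda(2\lambda+1)\left[w_\lambda(u_\lambda,j)+\tfrac12w_\lambda(u_\lambda,0)+\tfrac12w_\lambda(-u_\lambda,0)\right]. \tag{5}
$$

The three terms come from transverse spin, longitudinal spin and charge fluctuations.

**Result 1.** *Fix $\Lambda$, the $u_\lambda$, $t>0$ and an integer $j_0\ge0$. The lowest energy $E$ of $H$ in the sector $S_z=2nj_0$ obeys*

$$
\lim_{n\to\infty}\frac{E-E_{\rm ref}}{2n}=\min_{j\ge j_0}F(j),\qquad F(j)=(2t+1)j^2-j+\Omega(j). \tag{6}
$$

*Every spin multiplet that attains $E$ has $S=2nj+o(n)$, where $j$ is a minimizer in Eq. (6).*

The choice $j_0=0$ gives the absolute ground state. The proof is in Sec. IV.

## III. Phase behavior

We now let the sphere become large compared with the range, $\Lambda\to\infty$. We assume $\max_\lambda|u_\lambda-U(\lambda/\Lambda)|\to0$, where the profile $U:[0,1]\to[0,1]$ is continuous and $U(0)=1$. Any such profile is realized by $u_\lambda=(1-1/\Lambda)U(\lambda/\Lambda)$ for $\lambda\geq1$. With the polarization $m=2S/N$, the natural variables are

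$$
\theta=(1-g)k_FR=t/\Lambda,\qquad x=k_FR\,m\simeq2j/\Lambda .
$$

Appendix C shows that $F(j)-F(0)=\frac12\Lambda^3[f(x)+o(1)]$ and that minimizers of $F$ accumulate only at minimizers of $f$, where

$$
f(x)=\theta x^2-W(x),\qquad W(x)=4\int_0^1q^2\left[w(U(q),0)-w(U(q),x/q)\right]dq, \tag{7}
$$

$$
w(u,\xi)=\frac1\pi\int_0^\infty\ln\left|1-u+\frac{uy}{\sqrt{(y-i\xi)^2+1}}\right|dy . \tag{8}
$$

Equation (8) contains the transverse response of the flat gas [8], so no trace of the curvature remains. The energy per atom relative to the paramagnet is $E_Ff(x)/[2(k_FR)^3]$.

For comparison we first consider Hartree–Fock theory for uniform states. It keeps only the term of $w$ linear in $u$, which is $-\frac u2$ times the angular average of $|\xi+\cos\varphi|$. Differentiating twice, with $U=0$ beyond $q=1$, gives

$$
W_{\rm HF}''(x)=\frac4\pi\int_0^\infty U\big(\sqrt{x^2+r^2}\big)\,dr .
$$

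For a nonincreasing profile, $W'_{\rm HF}(x)/x$ is then strictly decreasing. The polarization grows *continuously* from zero as $\theta$ falls below $\frac2\pi\int_0^1U\,dq$.

The exact energy behaves differently. Appendix C proves that

$$
W(x)=W_2x^2+\tfrac13x^3+o(x^3)\quad(x\to0), \tag{9}
$$

$$
W(x)=2x\int_0^1qU\,dq-{\rm const}\quad(x\ge1), \tag{10}
$$

with $W_2$ finite. The cubic term contributes $-E_F|m|^3/6$ per atom, whatever the range and profile. It is a pure cube, as in Ref. [8], without the logarithm reported in Ref. [3].

The continuous function $W(x)/x^2$ rises above its limit $W_2$ at small $x$, and tends to zero from above at large $x$. It therefore has a maximum $\theta_c>\max(W_2,0)$ and a smallest maximizer $x_c>0$. For $\theta>\theta_c$ we have $f(x)>0$ at every $x>0$. For $\theta<\theta_c$ any minimizer satisfies

$$
(\theta-\theta_c)x^2\le f(x)\le f(x_c)=(\theta-\theta_c)x_c^2 ,
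$$

so that $x\ge x_c$. Together with Result 1, this proves our main statement.

**Result 2.** *Let $n\to\infty$ and then $\Lambda\to\infty$ at fixed $\theta>0$. For every profile $U$ there are $\theta_c,x_c>0$ such that the ground state polarization obeys $k_FR\,m\to0$ if $\theta>\theta_c$, while all its limit points are at least $x_c$ if $\theta<\theta_c$. The transition is first order and lies below the Stoner point, at $g_c=1-\theta_c/(k_FR)$.*

The sharp cutoff $U=1$ can be solved completely. Since $w(1,\xi)=-\frac12\max(1,\xi)$,

$$
W(x)=\begin{cases}x^3/3,&x\le1,\\ x-2/3,&x\ge1.\end{cases} \tag{11}
$$

The maximum of $W/x^2$ is $3/8$, attained at $x=4/3$, and for $\theta<3/8$ the minimizer of $f$ is $x=1/(2\theta)$. To leading order, therefore,

$$
g_c=1-\frac{3}{8k_FR},\qquad \Delta m=\frac4{3k_FR},\qquad m=\frac1{2(1-g)(k_FR)^2}\quad(g>g_c). \tag{12}
$$

The last expression holds at fixed $\theta$. Hartree–Fock theory would give a continuous onset at $\theta=2/\pi$. Correlations thus undo part of the exchange shift of the threshold, and they are entirely responsible for the jump.

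Finally we impose a population imbalance $p=x_0/(k_FR)$, with $x_0=2j_0/\Lambda$. By Result 1 we must minimize $f$ over $x\ge x_0$, and any excess $x>x_0$ signals an in-plane moment. For the sharp cutoff, $W$ is convex in the variable $x^2$ below $x=1$ and concave above it. When $x_0<1$, the tangent drawn from $x_0$ touches at a point $x_1$ with $[W(x_1)-W(x_0)]/(x_1^2-x_0^2)=1/(2x_1)$. The polarization therefore jumps from $x_0$ to

$$
x_1=\frac{2+x_0^3}3+\sqrt{\frac{(2+x_0^3)^2}9-x_0^2}\qquad\text{at}\qquad\theta=\frac1{2x_1}. \tag{13}
$$

When $x_0\ge1$ the minimizer is $\max(x_0,1/2\theta)$, which is continuous in $\theta$. The two regimes meet at a tricritical point, $p=1/(k_FR)$ and $\theta=1/2$.

## IV. Spherically trapped gas

### A. Heuristic observations

We first explain the origin of Eq. (6). Nothing in this subsection is used in the proof.

A half-filled shell costs an energy of order $n^2$, while all terms in Eq. (6) are of order $n$. Low-lying states should therefore stay near closed shells, with $n+j$ shells of one spin and $n-j$ of the other. Such a state has $S\simeq2nj$, and the last two terms of Eq. (3) supply $2n(2tj^2-j)$. The closed shells hold $2j^2$ atoms too many, and removing these costs $2nj^2$. What remains is the zero-point energy $2n\Omega(j)$ of particle-hole pairs.

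The difficulty is that the spin channel is attractive and almost critical. To exclude distorted Fermi seas we must bound the spin density by the kinetic energy with the *sharp* constant. We obtain that constant by treating the atoms on each great circle as one-dimensional chiral fermions, in the spirit of Fermi surface bosonization [13].

### B. Exact analysis of the ground state

Constants $C$ may depend on $\Lambda,u_\lambda,t,j_0$, but not on $n$, $M$, $j$ or the small parameter $\varepsilon$ introduced below. Appendices A and B prove that for some $\eta>0$, in every sector $S_z=M\ge0$,

$$
X+V\ge\eta X-\zeta_nn^2 . \tag{14}
$$

Here $\zeta_n\le C$ for all $M$, and $\zeta_n\to0$ uniformly on $M\le Kn^{3/2}$ for each fixed $K$.

*Closed shells.* Let $\Psi$ be an eigenstate with $S=S_z=M$ and energy at most $E_{\rm ref}+Cn$. The trial states below show that this covers the multiplets in Result 1. Equations (3) and (14) give

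$$
\eta\langle X\rangle+tM^2/n-M\le\zeta_nn^2+Cn .
$$

Hence $M=O(n^{3/2})$, and using the same inequality again, $M=o(n^{3/2})$ and $\langle X\rangle=o(n^2)$.

Let $j=o(\sqrt n)$ be the integer nearest to $M/2n$. Put $n_\uparrow=n+j$ and $n_\downarrow=n-j$, and let $\gamma_0$ project on the shells $l<n_s$. Give each particle or hole relative to $\gamma_0$ the energy $e=|l(l+1)-n_s^2|\ge n-j$. Let $\mathcal N$ be their total number and $\mathcal T$ their total energy. With $\delta_s=N_s-n_s^2$ we have the identity

$$
T=\mathcal T+\frac12\sum_s\left[N_s(N_s-1)-\delta_s^2+\delta_s\right]. \tag{15}
$$

Thus $X=\mathcal T-\frac12\sum_s(\delta_s^2-\delta_s)$. Since $|\delta_s|\le n+j^2$ and $\sum_s|\delta_s|\le\mathcal N$, for large $n$ we get

$$
X\ge\mathcal T/3\ge(n-j)\mathcal N/3 . \tag{16}
$$

It follows that $\langle\mathcal N\rangle=o(n)$, and so $M=2nj+o(n)$.

*Pair operators.* We use collective pairs, following Sawada [14] and Refs. [9,10]. Let $p_l$ project on shell $l$. For each harmonic $Y=Y_{\lambda\nu}$ with $1\le\lambda\le\Lambda$, choose a filled shell $(l,s)$ and an empty shell $(l+\mu,s')$ with $c_{\lambda\mu}>0$. Let $b_\alpha^\dagger$ be the second quantization of

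$$
\beta_\alpha=\frac{p_{l+\mu}Yp_l}{\|p_{l+\mu}Yp_l\|_{\rm HS}}\otimes|s'\rangle\langle s| .
$$

By rotation invariance the $\beta_\alpha$ are orthonormal in the Hilbert–Schmidt (HS) inner product. Equation (A4) gives $\|p_{l+\mu}Yp_l\|_{\rm HS}^2=[2n+o(n)]c_{\lambda\mu}$, so the operator norms obey $\|\beta_\alpha\|^2\le C/n$. Consequently

$$
[b_\alpha,b_{\alpha'}]=0,\qquad[b_\alpha,b^\dagger_{\alpha'}]=\delta_{\alpha\alpha'}+O(\mathcal N/n). \tag{17}
$$

A pair has energy $\omega_\alpha=[2n+o(n)]d_\alpha$, where $d_\alpha=\mu+n_s-n_{s'}$. For given $Y,\mu,s,s'$ there are exactly $d_\alpha$ choices of $l$ when $d_\alpha>0$, and none otherwise.

Write each of the operators $\rho_{\lambda\nu}$, $\sigma^a_{\lambda\nu}$ as $B+D$, where $B$ is linear in $b_\alpha$ and $b_\alpha^\dagger$. The remainder $D$ conserves $\mathcal N$ and obeys $D^2\le C\mathcal N^2$. No constant appears, because $\gamma_0$ is rotation invariant. Let $V_B$ denote $V$ with every $D$ dropped.

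*The boson problem.* For fixed $j$ and $n\to\infty$, the part of $(\sum\omega_\alpha b_\alpha^\dagger b_\alpha+V_B)/2n$ belonging to one harmonic becomes

$$
\sum_\alpha d_\alpha b_\alpha^\dagger b_\alpha+u_\lambda B_\uparrow B_\downarrow-\frac{u_\lambda}2\{B_\perp^\dagger,B_\perp\}, \tag{18}
$$

where

$$
B_s=\sum_{s\to s}\sqrt{c_{\lambda\mu}}\,(b_\alpha+b_\alpha^\dagger),\qquad B_\perp=\sum_{\uparrow\to\downarrow}\sqrt{c_{\lambda\mu}}\,b_\alpha^\dagger+\sum_{\downarrow\to\uparrow}\sqrt{c_{\lambda\mu}}\,b_\alpha .
$$

Suppose for the moment that the $b_\alpha$ are true bosons. In the transverse sector $\sum_\alpha c_{\lambda\mu}/d_\alpha\le1$, so the quadratic form is positive definite because $u_\lambda<1$. The linear equations of motion have unperturbed signed frequencies $d=\mu+2j$, each $|d|$ times, and a rank one perturbation. The perturbed frequencies $z$ therefore satisfy

$$
\frac{\prod(z+iy)}{\prod(d+iy)}=1-u_\lambda\Pi_\lambda(y,j).
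$$

Integrating the logarithm shows that the zero-point energy $\frac12(\sum|z|-\sum|d|)$ equals $w_\lambda(u_\lambda,j)$. The combinations $B_\uparrow\pm B_\downarrow$ decouple, and each gives half of the $j=0$ answer with coupling $\mp u_\lambda$. Summed over harmonics, the ground state energy is $\Omega(j)$.

*Upper bound.* Fix $j\ge j_0$. Remove $j^2$ atoms from the top shell of each spin in the closed-shell state. The resulting state has $N$ atoms, $S_z=2nj$ and $\mathcal T=2nj^2$, and every $b_\alpha$ annihilates it.

Act on this state with a fixed polynomial in the $b_\alpha^\dagger$ that conserves $S_z$ and approximates the boson ground state. Then $\mathcal N$ stays bounded, so $X=\mathcal T+O(1)$ and $D=O(1)$. By Eq. (17) and $[\mathcal T,b_\alpha^\dagger]=\omega_\alpha b_\alpha^\dagger$, all expectation values converge to the bosonic ones. Thus $\langle X+V\rangle/2n$ can be brought arbitrarily close to $j^2+\Omega(j)$.

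The trial state contains only multiplets with $S\ge2nj$, and each of these has a member in the sector $S_z=2nj_0$. Equation (2) then gives

$$
\limsup_{n\to\infty}\,(E-E_{\rm ref})/2n\le F(j).
$$

*Lower bound.* Return to $\Psi$, and first consider vectors in its $S_z$ sector with $\mathcal N\le2\varepsilon n$. Equation (15) gives $X\ge(1-C\varepsilon)\mathcal T$.

To compare $\mathcal T$ with the pair energy, label particles by $i$ and holes by $k$. Then

$$
\sum_\alpha\omega_\alpha b_\alpha^\dagger b_\alpha=\sum_{ik}(e_i+e_k)\Theta_{ik},
$$

where $\Theta_{ik}$ projects the pair $(i,k)$ on the span of the $\beta_\alpha$. This projector commutes with $e_i$ and $e_k$. Each shell occurs in a bounded number of modes, so for $k\ne k'$,

$$
\|\Theta_{ik}\Theta_{ik'}\|\le C\max_\alpha\|\beta_\alpha\|^2\le C/n .
$$

The norm of a sum of projectors equals that of the block matrix of their products. Hence $\sum_k\Theta_{ik}\le1+C\varepsilon$, and likewise $\sum_i\Theta_{ik}\le1+C\varepsilon$. Split $e_i+e_k$ into the nonnegative parts $e_i+(n-j)$ and $e_k-(n-j)$. As holes outnumber particles by $2j^2$, we obtain

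$$
\sum_\alpha\omega_\alpha b_\alpha^\dagger b_\alpha\le(1+C\varepsilon)\left[\mathcal T-2j^2(n-j)\right]. \tag{19}
$$

Next write $B=B^-+(B^-)^\dagger$ with $B^-=\sum_\alpha v_\alpha b_\alpha$. The mode count gives $\sum|v_\alpha|^2/\omega_\alpha\le C$ and $[B^-,(B^-)^\dagger]\le\sum|v_\alpha|^2\le Cn(1+j)$. By Cauchy–Schwarz and Eq. (19), $\langle B^2\rangle\le C\langle\mathcal T+n(1+j)\rangle$, while $\langle D^2\rangle\le C\varepsilon\langle\mathcal T\rangle$. Replacing $V$ by $V_B$ therefore costs at most $C\sqrt\varepsilon\,\langle\mathcal T+n(1+j)\rangle$. For large $n$ we arrive at

$$
X+V\ge(1-C\sqrt\varepsilon)\Big[\sum_\alpha\omega_\alpha b_\alpha^\dagger b_\alpha+2nj^2\Big]+V_B+\sqrt\varepsilon\,\mathcal T-C\sqrt\varepsilon\,n(1+j). \tag{20}
$$

For fixed $j$ there are finitely many modes, and the quadratic form remains positive definite when $\varepsilon$ is small. Bring it to Bogoliubov normal form and discard the nonnegative quasiparticle terms. This algebra uses only commutators, so by Eq. (17) it errs by $O(\mathcal N)$, which the term $\sqrt\varepsilon\,\mathcal T$ absorbs. The result is

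$$
X+V\ge2n\left[j^2+\Omega(j)-C_j\sqrt\varepsilon\right]. \tag{21}
$$

We also need a bound that is uniform in $j$. For $2j>\Lambda$ there are no $\downarrow\to\uparrow$ pairs. The pair part of each transverse operator is then a pure creation operator with $\sum|v_\alpha|^2/\omega_\alpha=1+o(1)$. Cauchy–Schwarz and $u_\lambda<1$ bound the transverse part of Eq. (20) below by $-Cnj$. The modes without spin flip are bounded in number and are treated as before. Hence, for all $j$,

$$
X+V\ge-Cn(1+j). \tag{22}
$$

To remove the restriction on $\mathcal N$, we localize in the excitation number [15]. Take smooth functions of $\mathcal N/\varepsilon n$ with $\chi_1^2+\chi_2^2=1$, supported on $\mathcal N\le2\varepsilon n$ and $\mathcal N\ge\varepsilon n$ respectively. They commute with $X$. The operator $V$ changes $\mathcal N$ by at most four, and has norm $O(n^2(1+j))$ where the cutoffs vary. The localization error, a double commutator, is therefore $O((1+j)/\varepsilon^2)$.

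On $\chi_2\Psi$, Eqs. (14) and (16) bound $X+V$ below by a positive multiple of $\varepsilon n^2$. This exceeds the right sides of Eqs. (21) and (22), so both bounds hold for $\Psi$ up to the localization error.

Equations (3) and (22) now give $tj^2\le C(1+j)$, so $j$ is bounded. Along any subsequence on which $j$ is constant, Eqs. (3) and (21) with $\varepsilon\to0$ give

$$
\liminf_{n\to\infty}\,\langle H-E_{\rm ref}\rangle/2n\ge F(j).
$$

If the multiplet reaches the sector $S_z=2nj_0$, then $j\ge j_0$. Comparison with the upper bound proves Result 1.

## V. Discussion

We have shown that transverse spin fluctuations make the ferromagnetic transition of a two-dimensional Fermi gas first order, in a limit where the ground state can be determined without approximation. The two qualitative predictions of Ref. [3], a jump and a threshold below the Stoner value, hold for every profile. In this limit the jump is weak, of order $1/(k_FR)$. For a sharp cutoff its size, its position and the tricritical imbalance are given by Eqs. (12) and (13).

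The proof does not cover the thermodynamic limit at fixed $k_FR$, where an imbalanced gas may phase separate, nor positive temperature. The harmonic trap is also open. Since $\theta$ depends on the local density, we would expect a finite range to make such a cloud polarize from the edge inwards.

## Appendix A: Bounding the mean spin density

For any $N$-atom state, with one-body density matrix $\gamma$, define

$$
\mathcal E=\left[\langle T\rangle-T_0-\langle S_z\rangle^2\right]+(\langle S_z\rangle-M)^2,\qquad\Sigma=\frac14\sum_{\lambda=1}^\Lambda\sum_\nu|\langle\boldsymbol\sigma_{\lambda\nu}\rangle|^2 .
$$

Both terms of $\mathcal E$ are nonnegative. Their sum is affine in the state, and equals $\langle X\rangle$ in the sector $S_z=M$. We prove that for every $\eta>0$,

$$
\Sigma\le(1+\eta)\mathcal E+\zeta_nn^2, \tag{A1}
$$

with $\zeta_n$ as described below Eq. (14). Constants may now depend on $\eta$.

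*Bounded $\zeta_n$.* We localize and apply the Berezin–Li–Yau argument [16]. Let $\chi(\mathbf r\cdot\mathbf r')$ be smooth with $\int\chi^2=1$. Choose it so concentrated that convolution with $\chi^2$ reduces the squares of the harmonics $\lambda\le\Lambda$ by at most a factor $1+\eta/2$. Averaging the kinetic energy of $\chi\gamma\chi$ over $\mathbf r'$ gives $\langle T\rangle+CN$.

For either spin along any axis, $\chi\gamma\chi$ puts at most ${\rm Tr}(p_l\chi^2)=2l+1$ atoms in shell $l$. The bound $k(k-1)/2$ therefore applies to each spin separately. Choose the axis along the smoothed spin density $\tilde{\boldsymbol\sigma}(\mathbf r')$, and let $\tilde\rho$ be the smoothed density. Then

$$
\langle T\rangle+CN\ge\frac14\int(\tilde\rho^2+\tilde{\boldsymbol\sigma}^2)-\frac N2\ge T_0+\langle S_z\rangle^2+\frac{\Sigma}{1+\eta/2}.
$$

This proves Eq. (A1) with $\zeta_n\le C$. It also proves it with $\zeta_n=0$ when $\mathcal E\ge Ln^2$ for a large constant $L$. It remains to treat $\mathcal E\le Ln^2$ and $M\le Kn^{3/2}$.

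*An inequality on the circle.* Let $0\le\Gamma\le1$ act on the modes $e^{il\varphi}$, $l\in\mathbb Z$, with spin. Suppose it differs from the sea $\Gamma_0=\mathbf 1(l<n_s)$ in finitely many entries. Write $\oint$ for the average over $\varphi$, and define

$$
\tau=\sum_{l,s}(l+\tfrac12-n_s)(\Gamma-\Gamma_0)_{ls,ls},\qquad Z(\varphi)=\sum_{l,l'}(\Gamma-\Gamma_0)_{ll'}e^{i(l-l')\varphi},
$$

so that $Z$ is a Hermitian $2\times2$ matrix. Then

$$
\tau\ge\tfrac12\oint{\rm tr}\,Z^2 . \tag{A2}
$$

This is the energy–current inequality for loop groups [17], and we include a proof. A spin-dependent shift of $l$ sets $n_s=0$ without changing either side. By Floquet's theorem, $-i\partial-Z=G(-i\partial+\vartheta)G^\dagger$, with $G(\varphi)$ periodic and unitary and $\vartheta$ a constant Hermitian matrix of norm at most $\frac12$. Thus $G\Gamma_0G^\dagger$ is a ground state of $\mathcal D=-i\partial+\frac12-Z$, and

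$$
\tau-\oint{\rm tr}\,Z^2={\rm Tr}\,\mathcal D(\Gamma-\Gamma_0)\ge{\rm Tr}\,\mathcal D(G\Gamma_0G^\dagger-\Gamma_0).
$$

The last difference has the smooth kernel

$$
[G(\varphi)G^\dagger(\varphi')-1]\,\frac{e^{-i(\varphi-\varphi')/2}}{2i\sin[(\varphi-\varphi')/2]} .
$$

Expanding about $\varphi=\varphi'$ gives its density $Z_G=-iG'G^\dagger$ and its kinetic energy $\frac12\oint{\rm tr}\,Z_G^2$. Since $Z=Z_G-G\vartheta G^\dagger$, the right side of the inequality equals $\frac12{\rm tr}\,\vartheta^2-\frac12\oint{\rm tr}\,Z^2$. Equation (A2) follows.

*Great circles.* Let $\psi_l\propto(r_1+ir_2)^l$ be the normalized highest weight harmonic, and $\psi_l^\kappa$ its image under a rotation $\kappa$. Schur's lemma gives $p_l=(2l+1)\int d\kappa\,|\psi_l^\kappa\rangle\langle\psi_l^\kappa|$, with normalized Haar measure.

Let $Y^\kappa(\varphi)=\sum_\mu Y_\mu^\kappa e^{i\mu\varphi}$ be the restriction of $Y=Y_{\lambda\nu}$ to the rotated equator. We have $\|r_3\psi_l\|^2=1/(2l+3)$ and $\|e^{i\mu\varphi}\psi_l-\psi_{l+\mu}\|=O(l^{-1/2})$. Therefore, in norm,

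$$
Y\psi_l^\kappa=\sum_\mu Y_\mu^\kappa\,\psi_{l+\mu}^\kappa+O(l^{-1/2}). \tag{A3}
$$

The identity $\int d\kappa\,Y(\kappa\mathbf r)Y(\kappa\mathbf r')=P_\lambda(\mathbf r\cdot\mathbf r')$ gives $\int d\kappa\,|Y_\mu^\kappa|^2=c_{\lambda\mu}$, and hence

$$
\|p_{l+\mu}Yp_l\|_{\rm HS}^2=(2l+1)\,[c_{\lambda\mu}+o(1)]. \tag{A4}
$$

When $c_{\lambda\mu}=0$ the operator vanishes identically, by parity and the triangle rule.

*Vanishing $\zeta_n$.* Now take $n_s$ to be the integer nearest to $\sqrt{n^2\pm M}$, so that $n_s=n+O(\sqrt n)$, and put $Q=\gamma-\gamma_0$. Equation (15) also holds with $T$, $\mathcal T$ and $N_s$ replaced by their means. As $\mathcal E\le Ln^2$, it gives

$$
\delta_s=O(n),\qquad\langle\mathcal T\rangle=O(n^2),\qquad\|Q\|_{\rm HS}^2\le\langle\mathcal N\rangle=O(n).
$$

For each $\kappa$, set $\Gamma^\kappa_{ll'}=\langle\psi_l^\kappa|\gamma|\psi_{l'}^\kappa\rangle$ in the window $|l-n|,|l'-n|\le n^{3/5}$, and $\Gamma^\kappa=\Gamma_0$ elsewhere. Then $0\le\Gamma^\kappa\le1$. In the window $e=[2n+o(n)]\,|l+\frac12-n_s|$, so

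$$
\int d\kappa\,\tau^\kappa\le[1+o(1)]\frac{\langle\mathcal T\rangle}{4n^2}. \tag{A5}
$$

Let $\varrho_{\lambda\nu}$ be the $2\times2$ matrix obtained by tracing $QY_{\lambda\nu}$ over orbitals. It is a sum of traces of $Qp_{l'}Yp_l$ with $|l-l'|\le\Lambda$. If $l$ or $l'$ lies outside the window, both shells are far from both Fermi levels and on the same side of them. There $Q$ has a definite sign, so these terms total $O(\langle\mathcal T\rangle/n^{8/5})=o(n)$.

Inside the window we insert Schur's formula and Eq. (A3), and replace $2l+1$ by $2n$. Each term errs by $O(n^{1/10})\|p_{l'}Qp_l\|_{\rm HS}$. There are $O(n^{3/5})$ terms, so by Cauchy–Schwarz the total error is $O(n^{9/10})$. Thus

$$
\varrho_{\lambda\nu}=2n\int d\kappa\oint Y_{\lambda\nu}^\kappa Z^\kappa+o(n).
$$

The functions $Y^\kappa_{\lambda\nu}(\varphi)$ are orthonormal in the variables $(\kappa,\varphi)$. Bessel's inequality, with Eqs. (A2) and (A5), yields

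$$
\langle\mathcal T\rangle\ge\frac12\sum_{\lambda=0}^\Lambda\sum_\nu{\rm tr}\,\varrho_{\lambda\nu}^2-o(n^2)\ge\Sigma+\frac12\sum_s\delta_s^2-o(n^2).
$$

Equation (15) turns this into $\Sigma\le\mathcal E+o(n^2)$, which completes the proof of Eq. (A1).

## Appendix B: Bounding the spin density fluctuations

The interaction involves mean squares, whereas Eq. (A1) involves squared means. We connect the two by a weak measurement, which plays the role of Bogolyubov's approximating Hamiltonian [18].

Let $A_k$ run over the Cartesian components of the $\boldsymbol\sigma_{\lambda\nu}$ with $1\le\lambda\le\Lambda$. To a state $\Psi$ with $S_z=M$ apply in turn the operators

$$
(2\pi\Delta^2)^{-1/4}\exp[-(A_k-a_k)^2/4\Delta^2],
$$

with outcomes $a_k$. Averaged over its outcome, measurement $k$ conjugates any observable by $e^{i\phi A_k}$, where $\phi$ is a centered Gaussian variable of variance $1/4\Delta^2$.

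Let $\mathcal N_0$ count excitations of the unpolarized sea. The terms linear in $\phi$ average to zero, so the measurements shift the means of $T$, $S_z$ and $\mathcal N_0$ by $O(n^2/\Delta^2)$. Let $\mathcal N_*$ bound $\langle\mathcal N_0\rangle$ at every stage.

The conjugation changes another component $A_{k'}$ by $\phi A'$. Here $A'$ is the second quantization of a uniformly bounded multiplication operator that is traceless in spin. Its pair part has squared HS norm $O(N)$, and its remaining part is bounded by $C\mathcal N_0$. Hence $A'^2\le Cn^2(\mathcal N_0+1)$.

By the triangle inequality, each measurement therefore changes the root mean squares of $A_{k'}$, and of $A_{k'}-a_{k'}$ once $a_{k'}$ is recorded, by at most $Cn\sqrt{\mathcal N_*+1}/\Delta$. Just after its own measurement, $A_k-a_k$ has root mean square $\Delta$. In each final state the variance of $A_k$ is at most $\langle(A_k-a_k)^2\rangle$. Writing an overline for the average over outcomes, we find

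$$
\|A_k\Psi\|\le\Big(\overline{\langle A_k\rangle^2}\Big)^{1/2}+2\Delta+Cn\sqrt{\mathcal N_*+1}/\Delta .
$$

Applying Eq. (A1) to the final states gives

$$
\frac14\sum_k\langle A_k^2\rangle_\Psi\le(1+\eta)^2\langle X\rangle_\Psi+\zeta_nn^2+C\left[\Delta^2+\frac{n^2(\mathcal N_*+M+1)}{\Delta^2}\right]. \tag{B1}
$$

With $\Delta=n$ and $\mathcal N_*=2N$, the bracket is $O(n^2)$. If $\langle X\rangle\ge Ln^2$ with $L$ large, this error can be absorbed into $\eta\langle X\rangle$.

Suppose instead that $\langle X\rangle\le Ln^2$ and $M\le Kn^{3/2}$. At most $C\mathcal W$ orbitals have excitation energy below $\mathcal W$, so $\mathcal N_0\le C\mathcal W+(T-T_0)/\mathcal W$. Choosing $\mathcal W=n^{3/2}$ and $\Delta=n^{7/8}$ gives $\mathcal N_*=O(n^{3/2})$, and the bracket is $O(n^{7/4})$.

Finally, $V\ge-\frac14u_*\sum_kA_k^2$ with $u_*=\max_{\lambda\ge1}u_\lambda<1$. Taking $\eta$ small in Eq. (B1) proves Eq. (14).

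## Appendix C: Computing the frequency integral

Let $0\le u\le1$. Since $1-\Pi_\lambda$ is an average of $iy/(\mu+2j+iy)$,

$$
\frac{y^2}{y^2+(\lambda+2j)^2}\le|1-u\Pi_\lambda|\le1 .
$$

It follows that $-(\lambda+2j)\le w_\lambda(u,j)\le0$.

The Mehler–Heine formula $P_\lambda(\cos(k/\lambda))\to J_0(k)$ shows that $\mu/\lambda$, weighted by $c_{\lambda\mu}$, converges in distribution to $\cos\varphi$ with $\varphi$ uniform. By dominated convergence, $w_\lambda(u_\lambda,j)/\lambda\to w(u,\xi)$ whenever $\lambda\to\infty$, $u_\lambda\to u$ and $2j/\lambda\to\xi$. The same bound controls the sum over $\lambda$, which gives Eq. (7) along any sequence with $2j/\Lambda\to x$. It also gives

$$
F(j)-F(0)\ge2\theta\Lambda j^2-j-C\Lambda^2(\Lambda+j),
$$

with $C$ independent of $\Lambda$. Minimizers thus have bounded $x$ and accumulate only at minimizers of $f$.

Two cases are explicit. For $2j\ge\lambda$ all frequencies $d$ and $z$ are nonnegative, and the trace of the rank one perturbation gives $w_\lambda=-uj$. Hence $w(u,\xi)=-u\xi/2$ for $\xi\ge1$, which is Eq. (10). For $u=1$ the square root in Eq. (8) factorizes, and

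$$
w(1,\xi)=\frac1{4\pi}\sum_\pm\int_0^\infty\ln\frac{y^2}{y^2+(\xi\pm1)^2}\,dy=-\frac12\max(1,\xi). \tag{C1}
$$

For the expansion at small $\xi$, divide the argument of the logarithm in Eq. (8) by its value at $\xi=0$. The ratio is $1+a\,h(\xi)$, where $a=a(u,y)\in[0,1]$ and

$$
h(\xi)=\left[1-\frac{2iy\xi+\xi^2}{1+y^2}\right]^{-1/2}-1 .
$$

For complex $|\xi|\le1/4$ we have $|h|<1/2$, $h=O((1+y)^{-1})$ and $h(\xi)+h(-\xi)=O((1+y)^{-2})$. Therefore

$$
w(u,\xi)-w(u,0)=\frac1{2\pi}\sum_\pm\int_0^\infty\ln[1+a\,h(\pm\xi)]\,dy
$$

extends to an even analytic function on that disc. It is continuous in $u$ and bounded uniformly for $0\le u\le1$.

Write this function as $w_2(u)\xi^2+r(u,\xi)$. Cauchy's estimate and $|w|\le1+\xi$ give $|r|\le C\min(\xi^4,\xi^2)$ for all $\xi\ge0$. Put $W_2=-4\int_0^1w_2(U(q))\,dq$ and substitute $q=xk$ in Eq. (7). Dominated convergence, $U(0)=1$ and Eq. (C1) yield

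$$
\frac{W(x)-W_2x^2}{x^3}=-4\int_0^{1/x}k^2\,r\big(U(xk),1/k\big)\,dk\;\longrightarrow\;2\int_0^1k^2\Big(\frac1k-1\Big)dk=\frac13
$$

as $x\to0$, which is Eq. (9).
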